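\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nrp}{Nrp}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}

\title{Cohomological invariants of adjoint groups of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mod 2 cohomological invariants, in all degrees, of the split adjoint group $\PGO^+_{2n}$ for every $n\geq 3$ not divisible by 4. The base field has characteristic not 2 and contains a primitive eighth root of unity. The answer was known for $n=3$ by a theorem of Rost, and in degrees at most 3 by work of Merkurjev. As an application, we characterize the Brauer classes that are Clifford classes of inner groups of type $D_n$ with $n$ odd, over such fields of characteristic zero.
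\end{abstract}

\section{Introduction}

Serre's classification problem asks for all cohomological invariants of the torsors under a given algebraic group. For $\SO_{2n}$ it is solved in \cite[\S20]{GMS}. The torsors under the adjoint group $G=\PGO^+_{2n}$ are triples $(A,\sigma,C_+)$, where $A$ is a central simple algebra of degree $2n$, $\sigma$ is an orthogonal involution of trivial discriminant, and $C_+$ is one of the two factors of the Clifford algebra. If $A$ is split, then $\sigma$ is adjoint to a quadratic form, whose even Stiefel--Whitney classes $w_{2j}$ depend only on $\sigma$. The problem for $G$ therefore has two parts: to decide which of these classes extend to non-split algebras, and to find the invariants that vanish for split algebras.

For $n=3$ we have $G\cong\PGL_4$. Here Rost, Serre and Tignol \cite{RST} found an invariant of degree 4, and Rost determined all mod 2 invariants when $-1$ is a square (see \cite{Be4}). For general $n$, the invariants of degree at most 3 are known by \cite{Me}. Invariants of higher degree have been constructed for hermitian forms over a fixed algebra, for example in \cite{BeQ} and \cite{HL}. To our knowledge, the invariants of $G$ have not been classified for any $n\geq5$.

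We classify them whenever $4\nmid n$ (Thm.~\ref{main}). They form a free module over the mod 2 cohomology of the base field, with the following basis.

\begin{center}
\begin{tabular}{c|c|c}
$n$ & Basis of $\Inv(\PGO^+_{2n})$ & Degrees\\ \hline
odd & $1,\ [A],\ v_2,\dots,v_{n-1}$ & $0,2,4,6,\dots,2n-2$\\
$2 \bmod 4$ & $1,\ [A],\ \gamma_2[A],\ v_1,\dots,v_{n-1}$ & $0,2,2,4,4,6,\dots,2n-2$
\end{tabular}
\end{center}

Here $\gamma_j$ is the $j$th divided power, and $v_j$ is an invariant of degree $2j$ that extends $w_{2j}$. The base field must contain $\sqrt{-1}$. For odd $n\geq5$ we also need a primitive eighth root of unity, but only to construct $v_3,\dots,v_{n-1}$.

For even $n$, $v_j$ is the $j$th divided power of $[C_+]$. For odd $n$ the class $[C_+]$ has order 4 in general, and $w_2$ does not extend as a mod 2 invariant. All the higher even classes do extend. Their construction rests on identities for $[C_+]$, which we deduce from the upper bound for the invariants.

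The last section uses these identities to describe the possible Tits algebras. We do not treat the case $4\mid n$; see Remark~\ref{four}.

\section{Preliminaries}

We fix a field $k$ of characteristic not 2 and an element $\sqrt{-1}\in k$. All fields are extensions of $k$, so signs in discriminants can be ignored. We also fix $n\geq3$ with $4\nmid n$, and write $G$ for the split group $\PGO^+_{2n}$. Put $H^*(F)=H^*(F,\Z/2)$. An \emph{invariant} is a natural transformation $H^1(-,G)\to H^*(-)$. The invariants form an $H^*(k)$-module $\Inv(G)$.

Let $K_*$ be Milnor $K$-theory. The norm residue theorem \cite{Vo} identifies $H^*(F)$ with $K_*(F)/2$, and $H^*(F,\Z/4)$ with $K_*(F)/4$. The reduction $x\mapsto\bar x$ from the second ring to the first is onto. Hence the long exact cohomology sequence shows that
\[
\iota\colon H^*(F)\to K_*(F)/4,\qquad \iota(\bar x)=2x,
\]
is injective. In particular, an element of $K_*(F)/4$ is killed by 2 if and only if it is divisible by 2. We identify $K_2(F)/4$ with the 4-torsion of the Brauer group, so that $\{a,b\}$ is the class of a symbol algebra of degree 4.

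By \cite[\S29.F]{KMRT}, $H^1(F,G)$ classifies the triples $(A,\sigma,C_+)$ of the Introduction. We call the choice of the factor $C_+$ in $C(A,\sigma)=C_+\times C_-$ an \emph{orientation}. By \cite[9.12]{KMRT},
\[
[C_+]-[C_-]=[A],\qquad
2[C_+]=\begin{cases}[A]&\text{if $n$ is odd,}\\ 0&\text{if $n$ is even.}\end{cases}
\]
The index of $A$ is a power of 2 dividing $2n$. So it is at most 2 for odd $n$, and at most 4 for even $n$.

The discriminant and the Clifford classes of a hermitian form will mean those of its adjoint involution.

\begin{lem}\label{sums}
\textup{(a)} Let $D$ be a central simple $F$-algebra of even degree with an orthogonal involution $\theta$. Let $h,h'$ be nonsingular hermitian forms on free modules over $(D,\theta)$. Suppose that $h$ has trivial discriminant and Clifford classes $[C_\pm]$, and that $h'$ has discriminant $e$. For $t\in F^\times$, the form $h\perp h'\perp th'$ has trivial discriminant and Clifford classes $[C_\pm]+(e)(t)$.

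\textup{(b)} If $n$ is odd and $a,b\in F^\times$, there is a $G$-torsor over $F$ with $[C_+]=\{a,b\}$, and hence with $[A]=(a)(b)$.
\end{lem}

\begin{proof}
For split $D$, (a) is the additivity of the Clifford invariant on $I^2F$. In general, extend scalars to the function field of the Severi--Brauer variety of $D$. This is injective on square classes, and by Amitsur's theorem its kernel on Brauer groups is $\{0,[D]\}$. Since the two Clifford classes differ by $[D]$, (a) follows.

For (b), let $B$ be the symbol algebra of class $\{a,b\}$. The degree 6 algebra $\lambda^2B$ has an orthogonal involution with Clifford algebra $B\times B^{\mathrm{op}}$ \cite[\S15.D]{KMRT}. This involution is adjoint to a form of rank 3 over the quaternion algebra $(a,b)$. Apply (a) with $t=1$ and $h'$ of rank $(n-3)/2$.
\end{proof}

\subsection{Divided powers and Stiefel--Whitney classes}

We recall the divided powers on $K_2$; see \cite{Ka}, \cite{Vi}, and \cite{BM} for their use as invariants of algebras. Let $\ell=2$ or $4$, and suppose that $-1$ is an $\ell$th power in $F$. Then $\{a,a\}=\{a,-1\}=0$ in $K_*(F)/\ell$. So $(a,b)\mapsto 1+\{a,b\}$ is bimultiplicative, satisfies the Steinberg relation, and takes values of order dividing $\ell$. It defines a natural map
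\[
\gamma=\sum_{j\geq0}\gamma_j\colon K_2(F)/\ell\to\bigoplus_{j\geq 0}K_{2j}(F)/\ell
\]
with $\gamma(\beta+\beta')=\gamma(\beta)\gamma(\beta')$ and $\gamma(\{a,b\})=1+\{a,b\}$. For $\ell=4$, writing $\epsilon$ as a sum of symbols gives
\begin{equation}\label{double}
\gamma(2\epsilon)=1+2\epsilon.
\end{equation}

The torsors with $A$ split are those that come from $2n$-dimensional quadratic forms $q$ of determinant 1. We call them \emph{quadratic torsors}. Similar forms give the same torsor.

\begin{lem}\label{split}
On quadratic torsors, $w_{2j}(q)=\gamma_j[C_+]$ in $H^{2j}(F)$. The restriction of any $f\in\Inv(G)$ to quadratic torsors is $\sum_{j=0}^{n-1}\lambda_jw_{2j}$ for unique $\lambda_j\in H^*(k)$.
\end{lem}

\begin{proof}
As $-1$ is a square, the total class $w(q)$ depends only on the Witt class of $q$. That class is a sum of forms $\langle\!\langle a,b\rangle\!\rangle$, and $w(\langle\!\langle a,b\rangle\!\rangle)=1+(a)(b)$. This proves the first assertion.

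By \cite[Thm.~20.6]{GMS}, the invariants of forms $q=\langle a_1,\dots,a_{2n}\rangle$ of determinant 1 have the basis $w_0,w_2,\dots,w_{2n-2},b$, where $b(q)=(a_1)\cdots(a_{2n-1})$. Take $q=\langle t_1,\dots,t_{2n-2},1,\prod t_i\rangle$, with $t,t_1,\dots,t_{2n-2}$ indeterminates. Then $b(q)=0$ and $b(tq)=(t)(t_1)\cdots(t_{2n-2})$, whereas $f$ and the $w_{2j}$ agree on $q$ and $tq$. So $b$ does not occur in $f$.
\end{proof}

\subsection{Unramified classes}

For a smooth irreducible $F$-variety $X$, let $\cH(X)\subset H^*(F(X))$ be the group of classes with zero residue along every prime divisor of $X$. We use the following standard facts (\cite[\S12]{Ro}, \cite[\S\S9--12]{GMS}).
\begin{itemize}
\item $\cH(X)$ is contravariant for all morphisms of smooth varieties, compatibly with extension of $F$. In particular $\varphi\in\cH(X)$ has a value $\varphi(x)\in H^*(E)$ at each point $x\in X(E)$.
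\item $\cH(\mathbb{A}^N_F)=H^*(F)$.
\item If $T$ is a $G$-torsor over $X$ and $f\in\Inv(G)$, then $f(T_{F(X)})$ lies in $\cH(X)$, and its value at $x$ is $f(T_x)$.
\end{itemize}

\section{Bounding the invariants from above}

By Lemma~\ref{split}, it is enough to find the invariants that vanish on quadratic torsors. We show that they depend only on the algebra $A$ (Prop.~\ref{kernel}).

Fix a central division $F$-algebra $D$ of degree $d=2$ or $4$, where $d\mid 2n$, with an orthogonal involution $\theta$. Call $\varphi\in\cH(X)$ \emph{negligible} if $\varphi(x)=0$ for every $x\in X(E)$ such that $D_E$ is not a division algebra. Pullbacks of negligible classes are negligible. The next lemma is a version of the residue argument used in \cite[\S24]{GMS}.

\begin{lem}\label{constant}
Let $U\subset\mathbb{A}^N_F$ be a dense open subset. Suppose that $D_{F(Z)}$ is not a division algebra for any prime divisor $Z$ disjoint from $U$. Then every negligible $\varphi\in\cH(U)$ is constant. This applies to the variety $U=W^\times$ of invertible elements in a linear subspace $W\subset D$ of dimension at least 2.
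\end{lem}

\begin{proof}
Let $E$ be the completion of $F(U)$ at such a divisor $Z$. Idempotents lift from the residue field, so $D_E$ is not a division algebra. Hence $\varphi_E=0$, and $\varphi$ has zero residue along $Z$. Thus $\varphi\in\cH(\mathbb{A}^N_F)$.

If $U=W^\times$, the generic point of $Z$ is a nonzero, noninvertible element of $D_{F(Z)}$.
\end{proof}

Put $m=2n/d$ and $r=\lfloor m/2\rfloor\geq1$. Note that $m$ is even only if $d=2$ and $n$ is even. Let $B=M_r(D)$, let $*$ be the $\theta$-transpose on $B$, and let $S=\Sym(B,*)$. Choose $\delta\in F^\times$ representing the discriminant of $\theta$. Consider the varieties
\begin{align*}
X_0&=\Sym(D,\theta)^\times\times S^\times\times S^\times,\\
X&=\{(x,y,y',s)\in X_0\times\mathbb{G}_m:\ \delta\Nrd(x)\Nrd(y^{-1}y')=s^2\},\\
Y&=\{(x,w,s)\in\Sym(D,\theta)^\times\times B^\times\times\mathbb{G}_m:\ \delta\Nrd(x)\Nrd(w)=s^2\}.
\end{align*}
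When $m$ is even, the coordinate $x$ and the factor $\delta\Nrd(x)$ are omitted throughout. The varieties $X$ and $Y$ are smooth. They are geometrically irreducible, because the generic determinant and the generic symmetric determinant are irreducible polynomials. Let $p\colon X\to Y$ be given by $w=y^{-1}y'$.

The hermitian form $\langle x\rangle\perp y\perp y'$ defines a $\PGO_{2n}$-torsor over $X_0$. Its quotient by $G$ is an \'etale double cover of $X_0$ whose generic fibre is the discriminant extension. By \cite[7.3]{KMRT} this cover is isomorphic to $X$. We obtain a $G$-torsor $T$ over $X$, for which the two choices of $s$ give the two orientations. Every hermitian form over $(D,\theta)$ can be diagonalized. Hence every $G$-torsor over $F$ with algebra $M_m(D)$ is the fibre of $T$ at a point of $X(F)$.

\begin{lem}\label{descent}
Every negligible $\varphi\in\cH(X)$ equals $p^*\psi$ for a negligible $\psi\in\cH(Y)$.
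\end{lem}

\begin{proof}
The fibre of $p$ over $(x,w,s)\in Y(E)$ consists of the invertible elements of the vector space
\[
S_w=\{y\in S_E:\ yw=w^*y\}.
\]
Let $Y'\subset Y$ be the open set where the minimal polynomial of $w$ has degree $\deg B$. Its complement has codimension at least 2, since this is true of the corresponding locus in $B^\times$ and $Y\to B^\times$ is flat.

Over an algebraic closure we may take $*$ to be the transpose. A square matrix $w$ is conjugate to its transpose, and if its minimal and characteristic polynomials agree, then all solutions of $yw=w^ty$ are symmetric \cite{TZ}. So at points of $Y'$ the space $S_w$ has dimension $\deg B$, and its general element is invertible. Moreover $S_w=y_0E[w]$ for any invertible $y_0\in S_w$. It follows that $p^{-1}(Y')$ is an open subset, dense in every fibre, of a vector bundle over $Y'$.

Now let $w$ be generic, and put $K=F(Y)$. Then $L=K[w]$ is a maximal \'etale subalgebra of $B_K$. The generic fibre of $p$ is the complement of the hypersurface $N_{L/K}=0$ in the affine space of $L$. Geometrically this hypersurface is a union of hyperplanes, indexed by the $K$-homomorphisms $L\to\bar K$. So the function field of each of its components contains a field factor of $L$, and therefore splits $D$. The proof of Lemma~\ref{constant}, applied over $K$, shows that $\varphi$ comes from a class $\psi\in H^*(K)$.

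Every prime divisor $Z$ of $Y$ meets $Y'$. Hence there is a prime divisor of $X$ above it, with ramification index 1 and with function field purely transcendental over $F(Z)$. The residue of $\psi$ along $Z$ dies in this extension, so it is zero. Thus $\psi\in\cH(Y)$ and $\varphi=p^*\psi$.

Finally, if $D_E$ is not a division algebra, then $\varphi$ dies over $E(X)$. This field is purely transcendental over $E(Y)$. So $\psi$ is zero in $\cH(Y_E)$, and it vanishes at every point of $Y(E)$.
\end{proof}

\begin{lem}\label{moves}
Let $f\in\Inv(G)$ vanish on all torsors whose algebra has index less than $d$. Consider the values of $f$ on the torsors over $F$ with algebra $M_m(D)$.

\textup{(a)} If $m$ is odd, they are all equal.

\textup{(b)} If $m$ is even, each of them is attained on a torsor whose involution is adjoint to $\langle s,1,\dots,1\rangle$ for some $s\in F^\times$.
\end{lem}

\begin{proof}
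The class $f(T_{F(X)})$ is negligible, so we can write it as $p^*\psi$ as in Lemma~\ref{descent}. For $g\in D^\times$ put $\hat g=\diag(g,1,\dots,1)\in B^\times$. We list some changes of a point $(x,w,s)\in Y(F)$ that do not affect $\psi$. Each moves the point in a family to which Lemma~\ref{constant} applies.
\begin{enumerate}
\item[(i)] Replace $(x,w)$ by $(x',\hat gw)$, where $x'\in\Sym(D,\theta)^\times$ and $g=x'^{-1}x$. The parameter is $x'$.
\item[(ii)] Multiply $w$ on the left by an elementary matrix. The parameter is the off-diagonal entry, which runs over an affine space.
\item[(iii)] If $d=2$, replace $w$ by $\hat gw$, where $g=u\bar u^{-1}$. The parameter is $u\in D^\times$, and the bar is quaternion conjugation.
\item[(iv)] If $d=4$, choose a symplectic involution $\tau$ on $D$. The 6-dimensional space $W=\Sym(D,\tau)$ carries the pfaffian norm $\Nrp$, a nonsingular quadratic form with $\Nrp^2=\Nrd$ and $\Nrp(1)=1$. Replace $(w,s)$ by $(\hat vw,\Nrp(v)s)$. The parameter is $v\in W^\times$.
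\end{enumerate}
Every element of $B^\times$ is a product of elementary matrices and a matrix $\hat g$. So after changes of types (i) and (ii), two given points of $Y(F)$ have the form
\[
(x,w,s)\quad\text{and}\quad(x,\hat gw,ts),\qquad\text{with } \Nrd(g)=t^2.
\]

\emph{Case $d=2$.} Every quaternion $g$ of norm 1 has the form $u\bar u^{-1}$: take $u=1+g$, or $u$ pure if $g=-1$. So by (iii), $\psi(x,w,s)$ depends only on $s$. For even $m$, the point of $X$ with $y=1$ and $y'=\hat s$ gives (b). For odd $m$, the points $(tx,ty,ty',ts)$ with $t\in\mathbb{G}_m$ all define the same involution. They also define the same orientation, since $\mathbb{G}_m$ is connected. So $\psi$ does not depend on $s$ either, which gives (a).

\emph{Case $d=4$.} Here $m$ is odd. By (iv), it suffices to show that the group
\[
\Gamma=\{(g,t)\in D^\times\times F^\times:\ \Nrd(g)=t^2\}
\]
is generated by the pairs $(v,\Nrp(v))$ with $v\in W^\times$. This is the usual description of $\Gamma$ as the special Clifford group of an Albert form \cite[\S15.D]{KMRT}. Indeed, $(g,t)$ acts on $(W,\Nrp)$ by the proper isometry $z\mapsto t^{-1}gz\tau(g)$. The pair $(v,\Nrp(v))$ acts as the product of the reflections in $v$ and in $1$, and such products generate $\mathrm{SO}(W)$ by the Cartan--Dieudonn\'e theorem. The kernel of the action consists of the pairs $(v,v^2)$ with $v\in F^\times$, and these are among our generators.
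\end{proof}

\begin{prop}\label{kernel}
The invariants of $G$ that vanish on quadratic torsors form a free $H^*(k)$-module. A basis is $\{[A]\}$ if $n$ is odd, and $\{[A],\gamma_2[A]\}$ if $n$ is even.
\end{prop}

\begin{proof}
Let $f$ be such an invariant. Recall that the invariants of a quaternion algebra $Q$ have the basis $1,[Q]$, and that those of a pair $(Q_1,Q_2)$ have the basis $1,[Q_1],[Q_2],[Q_1][Q_2]$ \cite[Thm.~18.1, Ex.~16.5]{GMS}.

\emph{Case $n$ odd.} By Lemma~\ref{moves}(a), $f$ depends only on the quaternion algebra Brauer equivalent to $A$. Every quaternion algebra occurs, by Lemma~\ref{sums}(b). Hence $f=\lambda[A]$ for a unique $\lambda\in H^*(k)$.

\emph{Case $n$ even.} The tensor product of two symplectic planes and the unit quadratic form of dimension $n/2$ gives a homomorphism $\PGL_2\times\PGL_2\to G$. It sends $(Q_1,Q_2)$ to a torsor $\xi(Q_1,Q_2)$ whose algebra with involution is
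\begin{equation}\label{standard}
(Q_1,\bar{\ })\otimes(Q_2,\bar{\ })\otimes(M_{n/2}(F),\text{transpose}).
\end{equation}
Exchanging the two planes is an isometry of determinant $(-1)^{n/2}=-1$. So $\xi(Q_2,Q_1)$ is $\xi(Q_1,Q_2)$ with the other orientation.

Since $f(\xi(Q,Q))=0$ and $[Q]^2=0$, there are unique $\lambda,\mu\in H^*(k)$ with
\[
f(\xi(Q_1,Q_2))=\lambda([Q_1]+[Q_2])+\mu[Q_1][Q_2].
\]
The right-hand side is the value of $\lambda[A]+\mu\gamma_2[A]$. After subtracting this invariant, we may assume that $f$ vanishes on both orientations of every involution \eqref{standard}. We must show that $f=0$.

Suppose that $A$ has index 2. By Lemma~\ref{moves}(b), we need only consider the form $\langle s,1,\dots,1\rangle$ of rank $n$. Since $\langle1,1\rangle$ is hyperbolic and $n/2$ is odd, this form is the sum of $n/2$ copies of $\langle1,s\rangle$. The involution adjoint to $\langle1,s\rangle$ has degree 4 and trivial discriminant, so it is a tensor product of two quaternion conjugations \cite[15.12]{KMRT}. Thus the involution has the shape \eqref{standard}, and $f$ vanishes in index 2.

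Now Lemma~\ref{moves}(a) applies with $d=4$, so in index 4 the value of $f$ depends only on $A$. By Albert's theorem \cite[16.1]{KMRT}, $A$ carries an involution \eqref{standard}. So this value is zero.
\end{proof}

\section{Constructing the invariants}

It remains to decide which of the classes in Lemma~\ref{split} extend to all torsors.

\begin{thm}\label{extend}
If $n$ is even, $w_{2j}$ is the restriction of an invariant $v_j$ of degree $2j$ for $1\leq j\leq n-1$. If $n$ is odd, the same holds for $j=2$, and it holds for $3\leq j\leq n-1$ provided that $k$ contains a primitive eighth root of unity. For odd $n$, no nonzero multiple of $w_2$ is the restriction of an element of $\Inv(G)$.
\end{thm}

The work lies in the case of odd $n$. We begin with $w_4$, for which we use a trace form, as is done for $n=3$ in \cite{RST}.

\begin{lem}\label{wfour}
For odd $n$, the class $w_4$ extends to an invariant of $G$.
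\end{lem}

\begin{proof}
Let $\rho\in W(F)$ be the class of the sum of $\langle1\rangle$ and the quadratic form $\frac12\Trd(z^2)$ on the skew-symmetric elements of $(A,\sigma)$. This sum has even dimension $1+n(2n-1)$.

Consider the quadratic torsor given by $q=\langle a_1,\dots,a_{2n}\rangle$. Then $\rho=1+\sum_{i<j}\langle a_ia_j\rangle$. Write $\langle a_i\rangle=1+x_i$, and let $P_j\in I^jF$ be the $j$th elementary symmetric function of the $x_i$. In $W(F)$ we have $2=0$ and $x_i^2=0$. Hence $\rho=P_1+P_2$ and $P_1P_j=(j+1)P_{j+1}$. The condition $\det q=1$ says that $\sum_{j\geq1}P_j=0$. Multiplying this by $P_1$ gives $P_3+P_5+\cdots=0$. Therefore
\[
\rho=P_4+P_6+\cdots.
\]
So $\rho\in I^4F$ and $e_4(\rho)=w_4(q)$, where $e_j\colon I^jF/I^{j+1}F\to H^j(F)$ are the isomorphisms of \cite{OVV}.

Now take an arbitrary torsor, and let $n_A$ be the norm form of the quaternion algebra Brauer equivalent to $A$. We apply Prop.~\ref{kernel} three times. First, $e_1(\rho)=0$. Second, $e_2(\rho)=\varepsilon[A]$ for a constant $\varepsilon\in\{0,1\}$. Third, $e_3(\rho-\varepsilon n_A)=(\mu)[A]$ for a constant $\mu\in k^\times$. Then
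\[
v_2=e_4\bigl(\rho-\varepsilon n_A-\langle\!\langle\mu\rangle\!\rangle n_A\bigr)
\]
is defined on all torsors and extends $w_4$.
\end{proof}

In the next two lemmas, $n$ is odd and $k$ contains a primitive eighth root of unity. Thus $\gamma$ is defined on $K_2(F)/4$. Given a torsor, choose $a,b\in F^\times$ with $[A]=(a)(b)$. Then $2[C_+]=2\{a,b\}$, so we can write
\begin{equation}\label{presentation}
[C_+]=\{a,b\}+2\beta,\qquad\beta\in K_2(F)/4.
\end{equation}
Conversely, any such equation implies $[A]=(a)(b)$. Put
\[
V(a,b,\beta)=(2+\{a,b\})\,\gamma(\beta)\in K_*(F)/4.
\]
Its component of degree $2j$ is $V_j=2\gamma_j(\beta)+\{a,b\}\gamma_{j-1}(\beta)$.

We compare different choices along a chain of elementary changes, in which the factor $\{a,b\}$ annihilates the error terms. The same device is used for Pfister multiples of Stiefel--Whitney classes in \cite[Lemma~4.4]{Ma}.

\begin{lem}\label{choices}
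If $V$ and $V'$ come from two presentations \eqref{presentation} of the same class, then $V'=(1+2\epsilon)V$ for some $\epsilon\in K_2(F)/4$.
\end{lem}

\begin{proof}
Replacing $(a,b)$ by $(b,a^{-1})$ or by $(a,-ab)$ changes neither $\{a,b\}$ nor $V$. Next consider the substitutions
\[
b\mapsto bu^2\qquad\text{and}\qquad b\mapsto b(1-u^2a),
\]
where $u\in F^\times$, and $u^2a\neq1$ in the second case. They add $2\eta$ to $\{a,b\}$, where $\eta$ is the symbol $\{a,u\}$ or $\{u^{-1},1-u^2a\}$ respectively. In both cases $\{a,b\}\eta=0$. In the first case this follows from $\{a,a\}=0$. In the second it follows from $\{a,1-u^2a\}=-2\{u,1-u^2a\}$ and $\{u,u\}=0$.

We preserve \eqref{presentation} by replacing $\beta$ with $\beta-\eta$. Then $V$ is unchanged, because $\gamma(-\eta)=1-\eta$ and
\[
(2+\{a,b\}+2\eta)(1-\eta)=2+\{a,b\}.
\]

The operations above allow us to multiply $b$ by any nonzero value of $x^2-ay^2$, and likewise with the roles of the slots exchanged. So they include every change of one slot that preserves the quaternion algebra. By the common slot lemma \cite[III.4.13]{La}, any two presentations of a quaternion algebra are connected by such changes.

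We may therefore assume that $V$ and $V'$ use the same pair $(a,b)$. Then $2\beta'=2\beta$, so $\beta'=\beta+2\epsilon$ for some $\epsilon$. Now apply \eqref{double}.
\end{proof}

\begin{lem}\label{identities}
For every torsor and every presentation \eqref{presentation},
\[
[A]\,\gamma_j(\bar\beta)=0\quad\text{in } H^{2j+2}(F)\quad\text{for all } j\geq1.
\]
Equivalently, $2V=2\{a,b\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{choices}, the element $2V=\iota\bigl([A]\gamma(\bar\beta)\bigr)$ does not depend on the presentation. So $[A]\gamma_j(\bar\beta)$ is an invariant of $G$. It vanishes on quadratic torsors, so by Prop.~\ref{kernel} it equals $\lambda[A]$ for some $\lambda\in H^*(k)$.

Evaluate it on the torsor of Lemma~\ref{sums}(b) over the rational function field $k(a,b)$. There we can take $\beta=0$. Hence $\lambda\,(a)(b)=0$, and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{extend}]
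For even $n$ we have $[C_+]\in H^2(F)$. By Lemma~\ref{split} we can take $v_j=\gamma_j[C_+]$.

Let $n$ be odd. The case $j=2$ is Lemma~\ref{wfour}. By Lemmas~\ref{choices} and~\ref{identities}, a change of presentation alters $V$ only by a class $2\epsilon\{a,b\}$ of degree 4. So for $j\geq3$ the component $V_j$ depends only on the torsor, and it commutes with field extensions. Lemma~\ref{identities} also gives $2V_j=0$. We can therefore define an invariant $v_j$ by
\[
\iota(v_j)=2\gamma_j(\beta)+\{a,b\}\gamma_{j-1}(\beta).
\]
On a quadratic torsor take $a=b=1$. Then $\bar\beta=w_2(q)$, and $v_j=w_{2j}(q)$ by Lemma~\ref{split}.

Finally, suppose that $f\in\Inv(G)$ restricts to $\bar\lambda w_2$, where $\lambda\in K_*(k)/4$. On any torsor, the class $\iota(f)-\lambda[C_+]$ dies over every splitting field of $A$. Since $A$ has index at most 2, this class is killed by 2. Hence
\[
\iota(\bar\lambda[A])=2\lambda[C_+]=0
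\]
on every torsor, and $\bar\lambda=0$ by Prop.~\ref{kernel}.
\end{proof}

The classification follows.

\begin{thm}\label{main}
Let $n\geq3$ be not divisible by $4$, and let $k$ be a field of characteristic not $2$ containing $\sqrt{-1}$. If $n\geq5$ is odd, assume that $k$ contains a primitive eighth root of unity. Then $\Inv(\PGO^+_{2n})$ is a free $H^*(k)$-module with basis
\[
\begin{array}{ll}
1,\ [A],\ v_2,\dots,v_{n-1}&\text{if $n$ is odd,}\\[2pt]
1,\ [A],\ \gamma_2[A],\ v_1,\dots,v_{n-1}&\text{if $n\equiv2\pmod4$.}
\end{array}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{split}, restriction to quadratic torsors maps $\Inv(G)$ into the free module on $w_0,w_2,\dots,w_{2n-2}$. By Thm.~\ref{extend}, the image is the whole module for even $n$, and it is the submodule spanned by the $w_{2j}$ with $j\neq1$ for odd $n$. In either case $1$ and the listed $v_j$ map to a basis of the image. Prop.~\ref{kernel} gives a basis of the kernel.
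\end{proof}

\begin{remark}\label{four}
For $n=3$ this is Rost's theorem, under the same hypothesis on $k$. When $4\mid n$, the algebra $A$ can have index 8 or more. We then have no substitute for the generators of $\Gamma$ used in Lemma~\ref{moves}, and we make no claim about that case.
\end{remark}

\section{Tits algebras}

The algebras $A$, $C_+$ and $C_-$ are the Tits algebras of the twisted form of $G$ defined by a torsor. The relations of \cite[9.12]{KMRT} between their classes are linear. The classification yields quadratic relations as well. In this section $k$ contains a primitive eighth root of unity.

\begin{prop}\label{relations}
If $n$ is odd, then $\gamma_2[C_+]=0$ in $K_4(F)/4$. If $n\equiv2\pmod4$, then $[C_+][C_-]=\gamma_2[A]$ in $H^4(F)$.
\end{prop}

\begin{proof}
By \eqref{double},
\begin{equation}\label{square}
\gamma_2(\{a,b\}+2\beta)=2\{a,b\}\beta=\iota\bigl((a)(b)\bar\beta\bigr).
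\end{equation}
So the first assertion follows from Lemma~\ref{identities}.

For even $n$, the invariant $[C_+][C_-]-\gamma_2[A]$ vanishes on quadratic torsors, since $w_2^2=0$. The involution \eqref{standard} has Clifford classes $[Q_1]$ and $[Q_2]$, by \cite[15.12]{KMRT} and Lemma~\ref{sums}(a). So the invariant vanishes on these involutions too, and the proof of Prop.~\ref{kernel} shows that it is zero.
\end{proof}

For odd $n$ there is no further restriction, once the rank is allowed to grow.

\begin{prop}
Suppose that $F$ has characteristic zero. A Brauer class $c$ over $F$ equals $[C_+]$ for some $\PGO^+_{2n}$-torsor with $n\geq3$ odd if and only if $2c$ is the class of a quaternion algebra and $\gamma_2(c)=0$ in $K_4(F)/4$.
\end{prop}

\begin{proof}
The conditions are necessary by Prop.~\ref{relations}. Conversely, let $2c$ be the class of $Q=(a,b)$, and write $c=\{a,b\}+2\beta$. By \eqref{square} we have $[Q]\bar\beta=0$.

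The annihilator of $[Q]$ in $H^*(F)$ is generated by its elements of degree one \cite[Thm.~3.3]{OVV}, and these are the classes of reduced norms of $Q$. Every nonzero reduced norm is a product $z^2z'^2$ with $z,z'$ invertible pure quaternions. Hence
\[
\bar\beta=\sum_i(z_i^2)(t_i)
\]
for some invertible pure quaternions $z_i$ and some $t_i\in F^\times$. Each $z_i^2$ is the discriminant of an orthogonal involution on $Q$, and so of a hermitian form $h_i$ of rank one.

Let $h$ be the form of rank 3 with Clifford class $\{a,b\}$ from Lemma~\ref{sums}(b). By Lemma~\ref{sums}(a), the orthogonal sum of $h$ and all the forms $h_i\perp t_ih_i$ has odd rank, has trivial discriminant, and has $c$ as one of its Clifford classes.
\end{proof}

For example, over $\mathbb{C}(a,b,s,t)$ the class $c=\{a,b\}+2\{s,t\}$ has exponent 4, and $2c$ is a quaternion class. But $\gamma_2(c)=\iota\bigl((a)(b)(s)(t)\bigr)\neq0$. So $c$ is not a Clifford class of any inner group of type $D_n$.

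\end{document}
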